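\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\trop{\mathbb{T}}
\newcommand\B{\mathcal{B}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\uttt{UT_2(\trop)}
\newcommand\uttq{UT_2(\Q)}

\begin{document}
\title[Tropical Matrix Identities and the Bicyclic Monoid]{Identities of $2 \times 2$ Triangular Tropical Matrices and the Bicyclic Monoid: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Daviaud, Johnson and Kambites that a semigroup identity holds for $2 \times 2$ upper triangular tropical matrices if and only if it holds in the bicyclic monoid. One matrix multiplication shows that any finite set of such matrices over the rationals lies in a copy of the direct product of the bicyclic monoid with the integers. The theorem then follows by continuity, without any description of the identities of either monoid.
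\end{abstract}

\maketitle

\section{Introduction}

Tropical matrices give faithful representations of some semigroups which have none over a field. A basic example is the bicyclic monoid $\B$, which Izhakian and Margolis \cite{IM10} embedded in the monoid $\uttt$ of $2 \times 2$ upper triangular tropical matrices. They proved that Adjan's identity for $\B$ \cite{A66} remains valid in $\uttt$, and asked whether every identity of $\B$ does so. The affirmative answer is the main theorem of Daviaud, Johnson and Kambites \cite[Theorem 4.1]{DJK18}. Our purpose is to give a simpler proof of it.

The proof in \cite{DJK18} first determines the identities of $\uttt$. Entries equal to $-\infty$ are eliminated by working over a polynomial semiring, and the top-right entry of an arbitrary product is expanded in terms of a family of tropical polynomials. An identity is shown to hold exactly when its two sides give equivalent polynomials \cite[Theorem 3.3]{DJK18}. From a point at which two of these polynomials differ, one then builds a new counterexample, in which the top-right entry of one matrix dominates all the others, and rescales it into $\B$. Johnson and Tran \cite{JT19} have since expressed the polynomial criterion through lattice polytopes, and Kambites \cite{K22} through quiver algebras; both quote the theorem from \cite{DJK18}. There is also an earlier polyhedral description of the identities of $\B$, due to Pastijn \cite{P06}. We know of no previous proof of the theorem which avoids descriptions of this kind.

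Our starting point is that adding \textit{the same} constant to the top-right entry of every matrix is an automorphism of $\uttt$. Thus these entries can be made as large as we please without destroying a counterexample, and we need know nothing about the words involved. This replaces the polynomial criterion, and the lemmas supporting it, by the calculation of a product of two matrices (Lemma~\ref{lemma_copies}). A single passage to the limit then deals with irrational and infinite entries together. The criterion is of course still needed for the identity-checking algorithm of \cite{DJK18}, which we do not consider.

Several ingredients come from earlier work. The embeddings in Lemma~\ref{lemma_copies} are variants of the one in \cite{IM10}. Rational approximation, clearing denominators, and counting letters to dispose of tropical scalars are all used in \cite{DJK18}. The closest precedent we know for the shift is a lemma of Gutik and Maksymyk \cite[Lemma 2.3]{GM18}, who use translations to place each finite subset of the extended bicyclic semigroup inside a copy of $\B$. The only result we assume, however, is the usual normal form for elements of $\B$.

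Section~\ref{sec_defs} fixes notation, and Section~\ref{sec_bicyclic} contains the proof.

\section{Preliminaries}\label{sec_defs}

\subsection{Tropical matrices}
Let $\trop = \mathbb{R} \cup \{-\infty\}$, regarded as a semiring with maximum as its sum and ordinary addition as its product. The monoid $\uttt$ consists of the matrices
$$[a,b,c] \ = \ \begin{pmatrix} a & b \\ -\infty & c \end{pmatrix}, \qquad a,b,c \in \trop,$$
which multiply according to the rule
\begin{equation}\label{eq_matrix}
[a,b,c] \, [a',b',c'] \ = \ [\, a+a', \ \max(a+b', \, b+c'), \ c+c' \,].
\end{equation}
Those with $a,b,c \in \Q$ form a subsemigroup $\uttq$.

We give $\trop$ the metric $|e^x - e^y|$, where $e^{-\infty} = 0$, and take limits of matrices entry by entry. Exponentiation identifies $\trop$ with $[0,\infty)$ under maximum and ordinary multiplication, so the product \eqref{eq_matrix} is continuous. Every element of $\trop$, including $-\infty$, is a limit of rationals, so $\uttq$ is dense in $\uttt$.

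\subsection{Semigroup identities}
An \textit{identity} $u=v$ consists of two non-empty words in letters $x_1, \dots, x_m$. It \textit{holds} in a semigroup $S$ if $u(s_1, \dots, s_m) = v(s_1, \dots, s_m)$ for all $s_1, \dots, s_m \in S$. Identities pass to subsemigroups, and an identity holding in two semigroups holds in their direct product. Throughout, $\Z$ is a semigroup under ordinary addition.

\section{The Bicyclic Monoid}\label{sec_bicyclic}

The elements of $\B = \langle p,q \mid pq = 1 \rangle$ have unique normal forms $q^i p^j$ with $i,j \geq 0$ \cite[Section 1.6]{H95}. Cancelling $pq$ as often as possible, that is, $\min(j,i')$ times, gives $q^i p^j \cdot q^{i'} p^{j'} = q^I p^J$, where
\begin{equation}\label{eq_bicyclic}
I = \max(i-j+i', \, i) \qquad \text{and} \qquad I-J = (i-j)+(i'-j').
\end{equation}
We use this to find arbitrarily large copies of $\B \times \Z$ among the rational matrices.

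\begin{lemma}\label{lemma_copies}
Every finite subset of $\uttq$ lies in a subsemigroup of $\uttq$ isomorphic to $\B \times \Z$.
\end{lemma}

\begin{proof}
For a positive integer $d$, define
$$\rho_d \ : \ \B \times \Z \to \uttq, \qquad (q^i p^j, k) \mapsto \left[ \frac{k+i-j}{d}, \ \frac{k+i}{d} - d, \ \frac{k}{d} \right].$$
By \eqref{eq_matrix}, the product $\rho_d(q^i p^j, k) \, \rho_d(q^{i'} p^{j'}, k')$ is
$$\left[ \frac{k+k'+(i-j)+(i'-j')}{d}, \ \frac{k+k'+\max(i-j+i', \, i)}{d} - d, \ \frac{k+k'}{d} \right],$$
which by \eqref{eq_bicyclic} is $\rho_d(q^I p^J, k+k')$. So $\rho_d$ is a semigroup morphism.

The equation $\rho_d(q^i p^j, k) = [a,b,c]$ is equivalent to
\begin{equation}\label{eq_inverse}
i = d(d+b-c), \qquad j = d(d+b-a), \qquad k = dc,
\end{equation}
so $\rho_d$ is injective. Given finitely many matrices $[a,b,c] \in \uttq$, let $d$ be a common denominator for all the numbers $a,b,c$, chosen to exceed all the differences $a-b$ and $c-b$. For each matrix, \eqref{eq_inverse} then gives integers $i,j,k$ with $i,j \geq 0$. Hence all the matrices lie in the image of $\rho_d$.
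\end{proof}

The theorem now follows directly.

\begin{theorem}[Daviaud, Johnson and Kambites]\label{main_theorem}
A semigroup identity holds in $\uttt$ if and only if it holds in $\B$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma_copies}, $\uttt$ contains a copy of $\B \times \Z$, and hence of $\B$. So its identities hold in $\B$.

Conversely, suppose that $u=v$ holds in $\B$. Substituting $p$ for one letter and $1$ for the rest shows that each letter occurs equally often in $u$ and in $v$. Thus $u=v$ holds in $\Z$, and so in $\B \times \Z$. Since it involves only finitely many letters, Lemma~\ref{lemma_copies} shows that it holds in $\uttq$. The words $u$ and $v$ therefore define continuous maps $\uttt^m \to \uttt$ which agree on the dense subset $\uttq^m$, and hence everywhere.
\end{proof}

The proof turns a counterexample in $\uttt$ into one in $\B$ quite explicitly.

\begin{example}
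The identity $xyyx = yxxy$ fails at $x = [\frac12, -\infty, 0]$ and $y = [0,0,0]$, where its sides take the values $[1, \frac12, 0]$ and $[1,1,0]$. These values are unchanged if we approximate $x$ by $[\frac12, -1, 0]$. With $d=2$, formula \eqref{eq_inverse} gives
$$[\tfrac12, -1, 0] = \rho_2(q^2 p, 0) \qquad \text{and} \qquad [0,0,0] = \rho_2(q^4 p^4, 0).$$
Accordingly the identity fails in $\B$ at $x = q^2 p$ and $y = q^4 p^4$, where its sides are $q^5 p^3$ and $q^6 p^4$.
\end{example}

For rational matrices, the lemma gives more than an equality of identities.

\begin{corollary}
A finitely generated semigroup embeds in $\uttq$ if and only if it embeds in $\B \times \Z$.
\end{corollary}

\begin{proof}
Given an embedding in $\uttq$, apply Lemma~\ref{lemma_copies} to the images of the generators. Given an embedding in $\B \times \Z$, compose it with $\rho_1$.
\end{proof}

Here $\Q$ cannot be replaced by $\trop$. The idempotents $[0,0,-\infty]$ and $[0,-\infty,-\infty]$ do not commute, whereas the idempotents $(q^i p^i, 0)$ of $\B \times \Z$ all do.

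\end{document}
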